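\documentclass[11pt,twoside]{article}
\usepackage{latexsym,amssymb,times}
\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{cor}[te]{Corollary}
\newtheorem{fac}[te]{Fact}
\newtheorem{ex}[te]{Example}
\def\dok{\noindent{\bf Proof. }}
\def\kdok{\hfill $\Box$ \par \vspace*{2mm} }
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\d{\delta}
\def\o{\omega}
\def\k{\kappa}
\def\s{\sigma}
\def\l{\lambda}
\def\fh{{\mathfrak h}}
\def\fc{{\mathfrak c}}
\def\B{{\mathbb B}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\BS{{\mathbb S}}
\def\BT{{\mathbb T}}
\def\I{{\mathcal I}}
\def\J{{\mathcal J}}
\def\CB{{\mathcal B}}
\def\CF{{\mathcal F}}
\def\CK{{\mathcal K}}
\def\CU{{\mathcal U}}
\def\CW{{\mathcal W}}
\def\la{\langle}
\def\ra{\rangle}
\def\res{\!\upharpoonright\!}
\def\lrk{\leq_{\rm RK}}
\def\Fin{\mathop{\rm Fin}\nolimits}
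\def\rp{\mathop{\rm rp}\nolimits}
\def\cf{\mathop{\rm cf}\nolimits}
\def\Col{\mathop{\rm Col}\nolimits}
\def\ro{\mathop{\rm ro}\nolimits}
\def\core{\mathop{\rm core}\nolimits}

\begin{document}
\thispagestyle{plain}
\begin{center}
{\large \bf {\uppercase{Rigidity of reduced powers\\ of collapsing algebras}}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We show that, under the Proper Forcing Axiom, the Boolean completion of a reduced power of a sufficiently closed collapsing algebra remembers the ideal by which the power was reduced.
If $\cf(\l),\cf(\l')>\fc$ and $\I,\J\supset\Fin$ are arbitrary ideals on $\o$, then
$$
\ro(\Col(\l,\k)^\o/\I)\cong\ro(\Col(\l',\k')^\o/\J)
$$
iff $\cf(\l)=\cf(\l')$, $\k^{<\l}=\k'^{<\l'}$ and $\I$ and $\J$ are locally isomorphic.
For cofinality $\fc=\o_2$ the same holds for finite Fubini products of $F_\s$ ideals and maximal ideals.
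So, if $\cf(\l)\geq\o_2$, the iterated reduced powers $\rp^n(\Col(\l,\k))$, $n\in\N$, have pairwise non-isomorphic completions,
and the completion of an ultrapower of $\Col(\l,\k)$, or of $P(\o)/\Fin$, determines the ultrafilter up to isomorphism.
On the other hand, if $V=L$, all non-principal ultrapowers $\Col(\o_2,\k)^\o/\CU$ have the same completion.
\end{abstract}

\section{Introduction}\label{S1}
This article is concerned with the following question: how much of an ideal $\I$ on a countable set $X$ can be recovered from the Boolean completion of the reduced power $\Col(\l,\k)^X/\I$?
Here $\l\geq\o$ and $\k\geq 2$ are cardinals and $\Col(\l,\k)$ is the completion of the tree ${}^{<\l}\k$, ordered by $\supset$.
The reduced power of an algebra $\B$ modulo the ideal $\Fin$ is denoted by $\rp(\B)$.
Its $n$-th iterate, $\rp^n(\B)$, is the reduced power modulo the Fubini power $\Fin^n$.

The question comes from Kurili\'c's work on posets of copies.
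He showed in \cite{Kord} that the poset of copies of the ordinal $\o^{n+1}$ is forcing equivalent to $\rp^n(P(\o)/\Fin)$,
and in \cite{KCol} he set the task of classifying the completions of the algebras $\rp^n(\Col(\l,\k))$.
Under SCH and $\fh=\o_1$, for $\k\l>\o$ and $\cf(\l)\leq\fc$, he obtained
\begin{equation}\label{EQ1}
\ro(\rp^n(\Col(\l,\k)))\cong\Col(\o_1,(\k^{<\l})^\o),\quad\mbox{for all }n\in\N.
\end{equation}
In that situation the completion keeps no trace of $n$.
The completions are not determined in \cite{KCol} when $\cf(\l)>\fc$, or when both $\cf(\l)$ and $\fh$ exceed $\o_1$.

Two groups of earlier results are relevant.
First, completions of this kind have usually been told apart by their distributivity numbers;
see Dow \cite{Dow2}, Balcar and Hru\v s\'ak \cite{BH} and Hern\'andez-Hern\'andez \cite{Her}.
The result closest to ours is due to Dow \cite{Dow1}: if ${\mathfrak p}=\fc>\o_1$, then $\rp(P(\o)/\Fin)$ has the same distributivity number as $P(\o)/\Fin$, but has no $\o_2$-closed dense tree.
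For the general problem of finding many forcing types of definable quotients see \cite{CGH}.

Second, forcing axioms are known to make isomorphisms between many quotient structures trivial (see the survey \cite{FGVV}).
These theorems do not pass to completions: under the Proper Forcing Axiom (PFA) the algebras $P(\o)/\I$, for all $F_\s$ ideals $\I$, have one and the same completion.

We show that for reduced powers of collapsing algebras rigidity survives completion, and needs no definability of the ideal.
Let us call ideals $\I$ and $\J$ {\it locally isomorphic} iff each $\I$-positive set has an $\I$-positive subset $A$ such that $\I|A\cong\J|B$ for some $\J$-positive set $B$, and vice versa.
Our main result, Theorem \ref{T61}, states that under PFA, for $\cf(\l)>\fc$ and all ideals $\I,\J\supset\Fin$ on $\o$,
\begin{equation}\label{EQ2}
\begin{array}{c}
\ro(\Col(\l,\k)^\o/\I)\cong\ro(\Col(\l,\k)^\o/\J)\\[1mm]
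\mbox{iff $\I$ and $\J$ are locally isomorphic.}
\end{array}
\end{equation}
If $\cf(\l)=\fc=\o_2$, then (\ref{EQ2}) holds for finite Fubini products of $F_\s$ ideals and maximal ideals.
In both cases the completion also determines $\cf(\l)$ and $\k^{<\l}$, and it is never a collapsing algebra.

Thus, under PFA and for $\cf(\l)\geq\o_2$, the triple $\la n,\cf(\l),\k^{<\l}\ra$ is a complete invariant of $\ro(\rp^n(\Col(\l,\k)))$, in contrast to (\ref{EQ1}).
Also, the completion of an ultrapower determines the ultrafilter,
and there are continuum many Borel ideals whose quotients add no $\o_1$-sequences and are pairwise not forcing equivalent.

The proof shows that the generic extension itself determines the generic ultrafilter.
In Section \ref{S3} we describe a generic filter for a reduced power as an ultrafilter $\CU$ together with a sequence which is coherent modulo $\CU$.
In Section \ref{S4} we use PFA to find threads through such sequences in suitable larger models.
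In Section \ref{S5} we add a thread generically and ask on which of its coordinates the coordinates of other threads depend; the answer is a Rudin--Keisler reduction.
The classification follows in Section \ref{S6}.
In Section \ref{S7} we show that (\ref{EQ2}) is not a theorem of ZFC, even for $\cf(\l)>\fc$:
if $V=L$, all non-principal ultrapowers of $\Col(\o_2,\k)$ over $\o$ have isomorphic completions.

\section{Basic definitions and facts}\label{S2}
{\bf Preorders and forcing.}
For a complete Boolean algebra $\B$ and $b\in\B^+$, $\B|b$ is the relative algebra.
We identify a generic filter on a preorder with the one it generates on the completion.
Two forcings are {\it forcing equivalent} iff they have the same generic extensions.
A preorder is {\it $\o_2$-directed closed} iff each non-empty downward directed subset of size $\leq\o_1$ has a lower bound.
This property passes to finite products and to open subsets, and such preorders are proper and add no $\o_1$-sequences of ordinals.
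We recall that PFA implies MA and $\fc=2^{\o_1}=\o_2$ (see \cite{Jech}).

\begin{fac}\label{T21}
Let $\B$ and $\C$ be complete Boolean algebras and let $G\subset\B$ and $H\subset\C$ be generic over $V$.

(a) If $V[G]=V[H]$, then there are $b\in G$, $c\in H$ and an isomorphism $\Phi:\B|b\rightarrow\C|c$ in $V$ mapping $G\cap\B|b$ onto $H\cap\C|c$ (see \cite{Gri}).

(b) Each model of ZFC between $V$ and $V[G]$ is a generic extension of $V$ by a complete subalgebra of $\B$, which is proper if $\B$ is (see \cite{Jech}).

(c) If each of $\B$ and $\C$ is isomorphic to a relative algebra of the other, then $\B\cong\C$ (Sikorski, Tarski; see \cite{Kop}).
\end{fac}

\begin{fac}\label{T22}
(a) (Hamkins \cite{Ham}, following Mitchell) Let $M'$ be obtained from $M$ by adding a Cohen real and then forcing with a $\s$-closed preorder.
If $a\in M'$ is a subset of $M$ and $a\cap z\in M$ for each set $z$ countable in $M$, then $a\in M$.

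(b) (Baumgartner, Malitz and Reinhardt \cite{BMR}) For each tree $T$ without uncountable chains there is a ccc forcing adding a function $h:T\rightarrow\o$ which is one-to-one on chains.
\end{fac}

\noindent
{\bf Collapsing algebras.} For the following claims see \cite{KCol}, Facts 2.4, 2.7 and 2.8 and Theorem 3.1.

\begin{fac}\label{T23}
(a) $\Col(\l,\k)\cong\Col(\cf(\l),\k^{<\l})$ and $(\k^{<\l})^{<\cf(\l)}=\k^{<\l}$.
This algebra has density $\k^{<\l}$ below each condition and forces that $\k^{<\l}$ has cardinality $\cf(\l)$.

(b) If $\l=\l^{<\l}$, then the completion of a separative atomless $\l$-closed preorder of size $\l$ is isomorphic to $\Col(\l,\l)$.
\end{fac}

\noindent
{\bf Ideals and reduced powers.}
By an {\it ideal} we mean a proper ideal $\I$ on a countably infinite set $X$ containing all finite sets.
We put $\I^+=P(X)\setminus\I$ and $\I|A=\I\cap P(A)$, for $A\in\I^+$.
Two ideals are {\it isomorphic} iff a bijection of the underlying sets carries one onto the other.
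In the reduced power $\B^X/\I$ two functions are identified iff they differ on a set from $\I$.
If $\J$ is an ideal on $Y$, the {\it Fubini product} $\I\times\J$ consists of the sets $Z\subset X\times Y$ such that $\{i:\{j:\la i,j\ra\in Z\}\in\J^+\}\in\I$.
By $\CK$ we denote the class of all products $\I_1\times\cdots\times\I_n$, where $n\in\N$ and each $\I_k$ is an $F_\s$ ideal or a maximal ideal.

\begin{fac}\label{T24}
(a) $(\B^Y/\J)^X/\I\cong\B^{X\times Y}/(\I\times\J)$. If $\B$ is a dense subalgebra of $\C$, then $\B^X/\I$ is dense in $\C^X/\I$.

(b) {\rm (PFA)} If $\J$ is an $F_\s$ ideal on $Y$, then $\ro(P(Y)/\J)\cong\Col(\o_2,\o_2)$.

(c) If $m\neq n$, then $\Fin^m$ and $\Fin^n$ are not locally isomorphic.
\end{fac}
\dok
Claim (a) is immediate from the definitions.

(b) By \cite{Maz}, $\J=\{B:\varphi(B)<\infty\}$ for a lower semicontinuous submeasure $\varphi$.
So each positive set splits into two positive sets.
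Given a sequence of at most $\o_1$ positive sets decreasing modulo $\J$, we apply MA to the Mathias forcing of the filter generated by them and the cofinite sets, and obtain a pseudointersection of infinite submeasure.
Thus $(P(Y)/\J)^+$ is separative, atomless, $\o_2$-closed and of size $\fc=\o_2$, and Fact \ref{T23}(b) applies.

(c) $\Fin^n$ is isomorphic to the ideal of subsets of the ordinal $\o^n$ of smaller order type (see \cite{Kord}) and, hence, to each of its restrictions to a positive set.
The ideals $\Fin^n$ are pairwise non-isomorphic, since the pointwise $\Fin^n$-limits of continuous real functions are exactly the functions of Baire class $n$ (Kat\v etov; see \cite{DSR}).
\kdok

\noindent
{\bf Ultrafilters.}
In a generic extension of $V$, a {\it $V$-ultrafilter} on a set $X$ countable in $V$ is an ultrafilter of the algebra $P(X)\cap V$.
For $V$-ultrafilters $\CU$ on $X$ and $\CW$ on $Y$ we write $\CU\lrk\CW$ iff there is a function $a:Y\rightarrow X$ {\it in $V$} such that $a^{-1}[Z]\in\CW$, for all $Z\in\CU$.

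\begin{fac}\label{T25}
If $\CU\lrk\CW$ and $\CW\lrk\CU$, then $\CU$ and $\CW$ are isomorphic:
there are $A\in\CU$ and an injection $e:A\rightarrow Y$ in $V$ such that $Z\in\CU\Leftrightarrow e[Z]\in\CW$, for all $Z\in P(A)\cap V$.
\end{fac}
\dok
Let $a$ and $e$ witness the two inequalities.
In $V$, the set of points moved by $a\circ e$ is the union of three sets, each disjoint from its preimage under $a\circ e$.
None of them is in $\CU$, so $a\circ e$ is the identity on a set $A\in\CU$.
\hfill $\Box$

\section{The preorder {\boldmath$\Q_\I$}}\label{S3}
By Fact \ref{T23}(a), in the study of the case $\cf(\l)\geq\o_2$ we can assume that
\begin{itemize}
\item[($\ast$)] {\it $\l\geq\o_2$ is a regular cardinal and $\k=\k^{<\l}\geq\l$.}
\end{itemize}
For an ideal $\I$ on $X$ let $\B_\I=\B_\I(\l,\k):=\ro(\Col(\l,\k)^X/\I)$.

For a non-empty countable set $X$ let $\BT_X$ be the set of all $t=\la t_i:i\in X\ra$ such that all $t_i$ belong to ${}^\a\k$ for the same $\a=:|t|<\l$.
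We put $t\leq u$ iff $t_i\supset u_i$ for all $i$, and denote the largest element by $\emptyset$.
We write $t\res\a=\la t_i\res\a:i\in X\ra$ and $t|Z=\la t_i:i\in Z\ra$.
Since $\k^\o=\k$, the poset $\BT_X$ is isomorphic to $\la{}^{<\l}\k,\supset\ra$; so it is $\l$-closed and $\o_2$-directed closed.
A $\BT_X$-generic filter is identified with the corresponding sequence $r=\la r_i:i\in X\ra$ of functions from $\l$ to $\k$.
If $\emptyset\neq Z\varsubsetneq X$, then $\BT_X$ is dense in $\BT_Z\times\BT_{X\setminus Z}$.

Let $\Q_\I=\I^+\times\BT_X$, where
$$
\la A,t\ra\leq\la B,u\ra\;\Leftrightarrow\;\{i\in A:i\notin B\lor t_i\not\supset u_i\}\in\I.
$$
This is a variant of the preorder $\Q_{\l,\k}$ from \cite{KCol}.
We identify $\la A,t\ra$ with the class of the function equal to $t_i$ for $i\in A$ and to zero elsewhere.
Countably many elements of ${}^{<\l}\k$ can be extended to a common length, so $\Q_\I$ is dense in $\B_\I$.
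Clearly, $\la A,t\ra=\la A,\emptyset\ra\wedge\la X,t\ra$.
The mapping $A\mapsto\la A,\emptyset\ra$ is a complete embedding ($A$ is a reduction of $\la A,t\ra$), and we regard $\ro(P(X)/\I)$ as a complete subalgebra of $\B_\I$.
Deleting the initial segments $t_i$ we see that
\begin{equation}\label{EQ3}
\B_\I|\la A,t\ra\cong\B_{\I|A}.
\end{equation}

\begin{prop}\label{T31}
$(\ast)$ If $\k\geq\fc$ and the ideals $\I$ and $\J$ are locally isomorphic, then $\B_\I\cong\B_\J$.
\end{prop}
\dok
Let $\{A_\xi:\xi<\nu\}$, where $\nu\leq\fc$, be a maximal antichain modulo $\I$ such that $\I|A_\xi\cong\J|B_\xi$, for some $B_\xi\in\J^+$.
Let $t^\xi$ have all coordinates equal to the one-term sequence $\la\xi\ra$.
The conditions $\la B_\xi,t^\xi\ra$ are pairwise incompatible.
By (\ref{EQ3}) the algebra $\B_\I\cong\prod_{\xi<\nu}\B_{\I|A_\xi}\cong\prod_{\xi<\nu}\B_{\J|B_\xi}$ is isomorphic to the part of $\B_\J$ below their join.
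The situation is symmetric and we apply Fact \ref{T21}(c).
\kdok

Let $\CW$ be a $V$-ultrafilter on $Y$. We write $t=_\CW u$ iff $\{j\in Y:t_j=u_j\}\in\CW$.
A sequence $x=\la x^\a:\a<\l\ra$ is {\it $\CW$-coherent} iff each $x^\a=\la x^\a_j:j\in Y\ra$ belongs to $V$ and consists of functions from $\a$ to the ordinals, and
$$
x^\b\res\a=_\CW x^\a,\quad\mbox{whenever }\a<\b<\l.
$$
A {\it thread} of $x$ is a sequence $s=\la s_j:j\in Y\ra$ of functions from $\l$ to the ordinals such that
$$
s\res\a\in V\;\mbox{ and }\;s\res\a=_\CW x^\a,\quad\mbox{for all }\a<\l.
$$
It is enough to check this for unboundedly many $\a$.
If the values of $x$ are below $\k$ we assume the same for threads, replacing other values by $0$.

\begin{fac}\label{T32}
In a model in which $\cf(\l)>\o$, two threads of a $\CW$-coherent sequence coincide on a set from $\CW$.
\end{fac}
\dok
The sets $\{j:s_j\res\a=s'_j\res\a\}\in\CW$ decrease with $\a$. Since $Y$ is countable, they are eventually constant.
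\hfill $\Box$

\begin{prop}\label{T33}
$(\ast)$ (a) If $G$ is $\B_\I$-generic, then $\CU_G:=\{A:\la A,\emptyset\ra\in G\}$ is $P(X)/\I$-generic
and $V[G]$ contains a $\CU_G$-coherent sequence $x_G=\la x^\a:\a<\l\ra$ such that
\begin{equation}\label{EQ4}
\la A,t\ra\in G\;\Leftrightarrow\;A\in\CU_G\land t=_{\CU_G}x^{|t|}.
\end{equation}
So, if $r$ is a thread of $x_G$ and $Z\in\CU_G$, then $G$ is definable over $V$ from $\CU_G$ and $r|Z$.

(b) If $\CU\times r$ is generic for $(P(X)/\I)^+\times\BT_X$, then the conditions $\la A,r\res\a\ra$, where $A\in\CU$ and $\a<\l$, generate a $\B_\I$-generic filter $G=G(\CU,r)$.
In addition, $\CU_G=\CU$ and $r$ is a thread of $x_G$.
\end{prop}
\dok
(a) The conditions $\la A,t\ra$ with $|t|\geq\a$ are dense, so there is $x^\a$ such that $|x^\a|=\a$ and $\la X,x^\a\ra\in G$.
If $\la X,t\ra,\la X,u\ra\in G$ and $|t|\leq|u|$, a common extension in $G$ shows that $u\res|t|=_{\CU_G}t$.
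This gives the coherence and ``$\Rightarrow$".
Conversely, if $A\in\CU_G$ and $t$ coincides with $x^{|t|}$ on $Z\in\CU_G$, then $\la A\cap Z,x^{|t|}\ra$ is in $G$ and below $\la A,t\ra$.

(b) The identity mapping from the product to $\Q_\I$ preserves the order.
Let $\la B,u\ra\leq\la A,t\ra$ in $\Q_\I$. Then $B\setminus A\in\I$ and $|u|\geq|t|$.
Changing $u_i$ for those $i$ for which $u_i\not\supset t_i$, we obtain $u'\leq t$ such that $\la B,u'\ra$ is equivalent to $\la B,u\ra$ in $\Q_\I$ and is below $\la A,t\ra$ in the product.
So each open dense subset of $\Q_\I$ is dense in the product and $G$ is generic. The rest follows from (a).
\hfill $\Box$

\section{Existence of threads}\label{S4}
Let $\B$ be a complete Boolean algebra in $V$, $M$ a generic extension of $V$ and $G\in M$ a $\B$-generic filter over $V$.
We say that $M$ {\it closes} $G$ iff there are an $\o_2$-directed closed preorder $\BS$ and an order preserving mapping $\pi:\BS\rightarrow\B^+$, both in $V$,
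and a directed set $\Lambda\subset\BS$ in $M$, such that
$$
\forall b\in G\;\;\exists q\in\Lambda\;\;\pi(q)\leq b.
$$
If $\B$ is the completion of an $\o_2$-directed closed preorder, then each such $M$ closes $G$.

\begin{fac}\label{T41}
(a) If $V[G]=V[H]$ and $M$ closes $G$, then $M$ closes $H$.

(b) $(\ast)$ If $G\in M$ is $\B_\I$-generic, $M$ closes $\CU_G$ and $x_G$ has a thread in $M$, then $M$ closes $G$.
\end{fac}
\dok
(a) For $b$ and $\Phi$ from Fact \ref{T21}(a), we restrict $\BS$ and $\Lambda$ to the open set $\{q:\pi(q)\leq b\}$ and use the mapping $\Phi\circ\pi$.

(b) Let $\BS$, $\pi$ and $\Lambda$ work for $\CU_G$ and let $r\in M$ be a thread.
On $\BS\times\BT_X$ we define $\pi'(q,t)=\pi(q)\wedge\la X,t\ra$. This element is non-zero, being above $\la A,t\ra$ for each $A\leq\pi(q)$.
Let $\Lambda'=\Lambda\times\{r\res\a:\a<\l\}$.
If $\la A,t\ra\in G$, then $Z=\{i\in A:t_i\subset r_i\}\in\CU_G$.
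For $q\in\Lambda$ such that $\pi(q)\leq Z$ we have $\pi'(q,r\res|t|)\leq\la A,t\ra$.
\kdok

The next proof uses Baumgartner's method of collapsing and specializing a tree \cite{Baum}, combined with the approximation property as in Viale and Wei\ss\ \cite{VW}.
Coherent sequences are examples of the narrow systems of Magidor and Shelah \cite{MS}, whose branches under PFA were studied by Lambie-Hanson \cite{LH}.
We need threads in extensions which are not assumed to satisfy PFA.

\begin{te}\label{T42}
{\rm (PFA)} Let $M$ be a proper forcing extension of $V$ without new $\o$-sequences of ordinals and let $M$ close a $\B$-generic filter $G$.
Let $\l\geq\o_2$ be regular in $V$.
If $\CW,x\in V[G]$ and $x$ is a $\CW$-coherent sequence of length $\l$, then $x$ has a thread in $M$.
\end{te}
\dok
Suppose not. In $M$ we have $\cf(\l)>\o$ and $\CW$ is an ultrafilter on a countable set $Y$.
Let $\nu\geq\l$ be a cardinal above all values of $x$.
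Let $\CF$ be the set of all functions $f:\l\rightarrow\nu$ from $M$ whose proper initial segments belong to $V$.

{\it Claim.} If $\CB\subset\CF$ is a countable set of $M$, then for all sufficiently large $\a<\l$ we have
$\{j\in Y:\forall f\in\CB\;\;x^\a_j\not\subset f\}\in\CW$.

{\it Proof of Claim.}
Otherwise the set $E$ of those $\a$ for which this fails is unbounded.
Let $\a\in E$ be so large that different elements of $\CB$ differ below $\a$.
Let $s_j$ be the element of $\CB$ extending $x^\a_j$, if there is one, and the zero function otherwise.
Each $s\res\b$ is a countable sequence of elements of $V$ and, hence, belongs to $V$.
If $\a<\b\in E$, then for $\CW$-almost all $j$ there is $f\in\CB$ such that $x^\a_j\subset x^\b_j\subset f$, and this $f$ must be $s_j$.
So $s$ is a thread of $x$, contrary to our assumption. The Claim is proved.

We extend $M$ to $M'$ by adding a Cohen real and then collapsing $|\CF|\geq\l$ to $\o_1$ with countable conditions.
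In $M'$ we have $\cf(\l)=\o_1$ and an enumeration $\CF=\{f_\xi:\xi<\o_1\}$, and each countable subset of $\CF$ is covered by a countable set of $M$.
By the Claim there are an increasing sequence $\la\a_\xi:\xi<\o_1\ra$ cofinal in $\l$ and sets $Y_\xi\in\CW$ such that, writing $t^\xi=x^{\a_\xi}$, we have
\begin{equation}\label{EQ5}
\forall\eta<\xi\;\;\forall j\in Y_\xi\;\;t^\xi_j\not\subset f_\eta.
\end{equation}
Suppose that the tree $T=\la\{t^\xi_j:\xi<\o_1\land j\in Y_\xi\},\subset\ra$ has an uncountable chain.
Its union is a function $f:\l\rightarrow\nu$ with all proper initial segments in $V$.
By Fact \ref{T22}(a) we have $f\in M$, so $f=f_\eta$ for some $\eta$, and this contradicts (\ref{EQ5}).
Thus, by Fact \ref{T22}(b), in a ccc extension $M''$ of $M'$ there is $h:T\rightarrow\o$ which is one-to-one on chains. Let $n_{\xi,j}=h(t^\xi_j)$, for $j\in Y_\xi$.

Let $\BS$, $\pi$ and $\Lambda$ witness that $M$ closes $G$ and let $\dot\CW$ and $\dot x$ be $\B$-names for $\CW$ and $x$.
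In $M''$ we can choose $q_\xi\in\Lambda$, $\xi<\o_1$, so that the following holds.
\begin{itemize}
\item[(i)] The ordinals $\a_\xi<\l$ increase and $\{q_\xi:\xi<\o_1\}$ is a directed subset of $\BS$.
\item[(ii)] Over $V$, the condition $\pi(q_{2\xi})$ forces that $\dot x$ is $\dot\CW$-coherent, $Y_\xi\in\dot\CW$ and $\dot x^{\a_\xi}=t^\xi$.
\item[(iii)] If $\xi<\eta$, $j\in Y_\xi\cap Y_\eta$ and $t^\xi_j\subset t^\eta_j$, then $n_{\xi,j}\neq n_{\eta,j}$.
\end{itemize}
The model $M''$ is a proper forcing extension of $V$, and each single object $\a_\xi$, $Y_\xi$, $t^\xi$, $q_\xi$, $n_{\xi,j}$ belongs to $V$.
Below a condition forcing (i)--(iii) we apply PFA to the $\o_1$ dense sets which decide these objects and, for each pair $q_\xi,q_\eta$, the index of a common lower bound.
In this way we obtain sequences satisfying (i)--(iii) {\it in $V$}.

Now in $V$ the set $\{q_\xi:\xi<\o_1\}$ has a lower bound $q$, and $\d=\sup_{\xi<\o_1}\a_\xi<\l$.
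Let $b\leq\pi(q)$ force $\dot x^\d=t$.
By (ii), $b$ forces that each of the sets $\{j\in Y_\xi:t^\xi_j\subset t_j\}$ belongs to $\dot\CW$; so this set contains some $j_\xi$.
There are $\xi<\eta$ such that $j_\xi=j_\eta=j$ and $n_{\xi,j}=n_{\eta,j}$.
But then $t^\xi_j\subset t^\eta_j\subset t_j$, which contradicts (iii).
\hfill $\Box$

\begin{cor}\label{T43}
{\rm (PFA)} $(\ast)$ In an extension by an $\o_2$-directed closed preorder each coherent sequence of length $\l$ has a thread.
\end{cor}
This special case is close to known results, since such extensions satisfy PFA (see \cite{KY}).
For $\l>\fc$ it survives a further small forcing, proper or not.

\begin{prop}\label{T44}
{\rm (PFA)} $(\ast)$ Let $\l>\fc$, let $r$ be $\BT_X$-generic over $V$ and let $g$ be generic over $V[r]$ for a preorder $\P\in V$ of size $\leq\fc$.
If $\CW,y\in V[r][g]$ and $y$ is a $\CW$-coherent sequence of length $\l$, then $y$ has a thread which belongs to $V[r]$.
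\end{prop}
\dok
We work in $V[r]$, where $\l$ is regular and $\fc<\l$.
Let $p_0\in\P$ force that $\dot y$ is $\dot\CW$-coherent.
There is $p\leq p_0$ deciding $\dot y^\a$ for unboundedly many $\a$.
Taking restrictions of the decided values we obtain $t^\a\in V$, for all $\a<\l$, such that $p\Vdash t^\a=_{\dot\CW}\dot y^\a$.
Let $\CW'$ be an ultrafilter extending the filter $\{Z\subset Y:p\Vdash Z\in\dot\CW\}$.
The sequence $\la t^\a:\a<\l\ra$ is $\CW'$-coherent and, by Corollary \ref{T43}, has a thread $s$.
There is $Z\in\CW'$ such that $\{j:t^\a_j\subset s_j\}=Z$ for unboundedly many $\a$.
Since $p$ does not force $Y\setminus Z\in\dot\CW$, some $q\leq p$ forces $Z\in\dot\CW$ and, hence, that $s$ is a thread of $\dot y$.
The statement follows by density.
\hfill $\Box$

\section{Recovering the generic ultrafilter}\label{S5}
In this section we assume PFA and $(\ast)$.
The algebra $\B_\I(\l,\k)$ will be called {\it admissible} iff $\l>\fc$, or $\l=\fc$ and $\I\in\CK$.

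\subsection{Ideals from the class {\boldmath$\CK$}}
Let $\B$ be one of the algebras $\ro(P(X)/\I)$ and $\B_\I(\o_2,\k)$. In both cases a generic filter $G$ gives a $V$-ultrafilter $\CU_G$ on $X$.
We call $\B$ {\it tame} iff
\begin{itemize}
\item[(t1)] for each $b\in\B^+$ some $\o_2$-directed closed preorder adds a $\B$-generic filter containing $b$;
\item[(t2)] for each $\B$-generic $G$ there are, in $V[G]$, finitely many $V$-ultrafilters $\CW_k\lrk\CU_G$ and $\CW_k$-coherent sequences $y_k$ of length $\o_2$,
such that each generic extension of $V$ containing $G$ and threads of all $y_k$ closes $G$.
\end{itemize}

\begin{prop}\label{T51}
If $\I\in\CK$, then $\ro(P(X)/\I)$ and $\B_\I(\o_2,\k)$ are tame.
\end{prop}
\dok
First, if $\ro(P(X)/\I)$ is tame, then so is $\B_\I(\o_2,\k)$.
For (t1) we multiply the given preorder by $\BT_X$ and use Proposition \ref{T33}(b).
For (t2) we add $x_G$ to the list of sequences and use Fact \ref{T41}(b).

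For $\ro(P(X)/\I)$ we use induction on the number of factors.
If $\I$ is maximal or $F_\s$, this algebra is trivial or isomorphic to $\Col(\o_2,\o_2)$, and it is tame with the empty list of sequences.
Suppose that the statement holds for $\I$ and that $\J$ is a maximal or $F_\s$ ideal on $Y$.
By Fact \ref{T24} the completion of $P(X\times Y)/(\I\times\J)\cong(P(Y)/\J)^X/\I$ is isomorphic to $\ro(P(X)/\I)$ or to $\B_\I(\o_2,\o_2)$, respectively, and these algebras are tame.
The isomorphism sends $A\times Y$ to $A$, so the generic ultrafilter on $X$ is the projection of the generic ultrafilter on $X\times Y$.
Hence (t1) and (t2) hold for $\I\times\J$.
\hfill $\Box$

\subsection{Dependence on coordinates}
Let $\B_\I$ be admissible. A filter $G=G(\CU,r)$ will be called {\it standard} iff it is obtained in the following way.
\begin{itemize}
\item If $\l>\fc$, then $\CU\times r$ is generic for $(P(X)/\I)^+\times\BT_X$, and $K$ is the trivial generic filter.
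\item If $\l=\fc$, then $K\times r$ is generic for $\R\times\BT_X$, where $\R$ is $\o_2$-directed closed, and $\CU\in V[K]$ is $P(X)/\I$-generic over $V$.
\end{itemize}
By Propositions \ref{T33}(b) and \ref{T51} each condition belongs to a standard filter.
So, in order to show that a condition $b$ forces a statement, it is enough to verify it in $V[G]$ for standard filters $G\ni b$.

For non-empty $Z\in P(X)\cap V$ we define
$$\textstyle
N_Z=V[K][r|Z]\quad\mbox{ and }\quad N_*=\bigcap_{i\in X}N_{X\setminus\{i\}}.
$$
Each $N_Z$ is an extension of $V$ by an $\o_2$-directed closed preorder.
The cardinal $\l$ is regular in $N_X[\CU]$, and $r$ is generic over $V[K][\CU]$.
By Proposition \ref{T33}(a),
\begin{equation}\label{EQ6}
V[G]\subset N_Z[\CU],\quad\mbox{for each }Z\in\CU.
\end{equation}

\begin{prop}\label{T52}
An admissible algebra $\B_\I(\l,\k)$ has density $\k$ below each condition and forces that $\k$ has cardinality $\l$.
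\end{prop}
\dok
We have $|\Q_\I|=\fc\k=\k$.
Given $\la A,t\ra$ and $\zeta<\k$, let us append $\zeta$ to each $t_i$.
These conditions form an antichain of size $\k$ below $\la A,t\ra$.
By density they also show that for each $\zeta<\k$ there is $\a<\l$ such that $x^{\a+1}_i(\a)=\zeta$ for $\CU_G$-almost all $i$.
So $|\k|\leq\l$ in $V[G]$. If $G$ is standard, $\l$ is a cardinal in $N_X[\CU]\supset V[G]$.
\hfill $\Box$

\begin{prop}\label{T53}
Let $G=G(\CU,r)$ be a standard filter.

(a) The sequence $x_G$ has no thread in $N_*$ and no thread in $V[G]$.

(b) If $\CW,y\in V[G]$ and $y$ is a $\CW$-coherent sequence of length $\l$, then $\CU\lrk\CW$ or $y$ has a thread in $N_*$.
\end{prop}
\dok
(a) By (\ref{EQ6}) such a thread $r'$ would belong to $N_{X\setminus\{i\}}[\CU]$, for all $i\in X$.
By Fact \ref{T32} we would have $r'_i=r_i$ for some $i$. But $r_i$ is generic over $N_{X\setminus\{i\}}[\CU]$.

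(b) For each $Z\in\CU$ the sequence $y$ has a thread in $N_Z$.
This follows from (\ref{EQ6}) and Proposition \ref{T44}, if $\l>\fc$, and from (\ref{EQ6}) and Corollary \ref{T43}, if $\l=\fc$.
We fix a thread $s\in N_X$ and, for $j\in Y$, define the set of coordinates of $r$ on which $s_j$ depends:
$$
A_j=\{i\in X:s_j\notin N_{X\setminus\{i\}}\}.
$$
The sequence $\la A_j:j\in Y\ra$ belongs to $N_X$ and, since $N_X$ has no new reals, to $V$.
If $Z\in\CU$, then by Fact \ref{T32} $s$ coincides with a thread from $N_Z$ on a set from $\CW$.
Since $s_j\in N_Z$ implies $A_j\subset Z$, we have
\begin{equation}\label{EQ7}
\forall Z\in\CU\;\;\{j\in Y:A_j\subset Z\}\in\CW.
\end{equation}
Let $Y_0=\{j:A_j=\emptyset\}$.
If $Y_0\notin\CW$, we take $a:Y\rightarrow X$ in $V$ such that $a(j)\in A_j$, for $j\notin Y_0$. By (\ref{EQ7}) it witnesses that $\CU\lrk\CW$.

If $Y_0\in\CW$, we replace $s_j$ by the zero function for $j\notin Y_0$, and obtain a thread whose coordinates all belong to $N_*$.
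The models $N_{X\setminus\{i\}}$ and $N_X$ have the same $\o$-sequences of ordinals, so the first is closed under $\o$-sequences from the second.
Hence this thread belongs to $N_*$.
\hfill $\Box$

\begin{te}\label{T54}
{\rm (PFA)} Let $G$ and $H$ be generic filters for admissible algebras $\B_\I(\l,\k)$ and $\B_\J(\l',\k')$.
If $V[G]=V[H]$, then $\l=\l'$, $\k=\k'$ and the $V$-ultrafilters $\CU_G$ and $\CU_H$ are isomorphic.
\end{te}
\dok
Let $\Phi:\B_\I|b\rightarrow\B_\J|c$ be given by Fact \ref{T21}(a).
By Proposition \ref{T52} we have $\k=\k'$ and then $\l=\l'$.
By symmetry and Fact \ref{T25} it is enough to show that $b$ forces $\CU_G\lrk\CU_H$, where $H$ is the filter obtained from $G$ by $\Phi$.
So we can assume that $G=G(\CU,r)$ is standard.
Suppose that $\CU\not\lrk\CU_H$. We will find a thread of $x_G$ in $N_*$, contradicting Proposition \ref{T53}(a).

{\it Case 1}: $\l>\fc$.
By Proposition \ref{T53}(b) the sequence $x_H$ has a thread $s=\la s_j:j\in Y\ra\in N_*$.
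We show that $s|Z$ is $\BT_Z$-generic over $V$, for some $Z\in\CU_H$.

Call a non-empty set $Z\subset Y$ {\it bad} iff $s|Z$ is not $\BT_Z$-generic over $V$.
In $N_X=V[r]$, for each bad $Z$ we choose an open dense set $D_Z\subset\BT_Z$ from $V$ containing no initial segment of $s|Z$.
Since $\fc<\l$ and $\BT_X$ is $\l$-closed, this choice belongs to $V$.
Since $\BT_Y$ is $\l$-closed, the set $D=\{t\in\BT_Y:t|Z\in D_Z\mbox{ for all bad }Z\}$ is dense in $\BT_Y$.
By genericity there is $t\in D$ such that $\la Y,t\ra\in H$.
By (\ref{EQ4}) the set $Z=\{j:t_j\subset s_j\}$ belongs to $\CU_H$. It is not bad, because $t|Z$ is an initial segment of $s|Z$.

The model $V[s|Z]$ has no new subsets of $P(Y)/\J$, so $\CU_H$ is generic over it.
By Proposition \ref{T33}(a) we have $V[G]=V[H]\subset V[s|Z][\CU_H]$.
By Proposition \ref{T44} the sequence $x_G$ has a thread in $V[s|Z]$, and $V[s|Z]\subset N_*$.

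{\it Case 2}: $\l=\fc$.
Let $\CW_k$ and $y_k$, for $k<m$, be given by (t2) for $H$.
Since $\CW_k\lrk\CU_H$ we have $\CU\not\lrk\CW_k$ and, by Proposition \ref{T53}(b), each $y_k$ has a thread $s^k\in N_*$.
Now $\CU\in V[K]$, so (\ref{EQ6}) gives $G\in N_*$. Hence
$$
M:=V[G][s^0,\dots,s^{m-1}]\subset N_*.
$$
By Fact \ref{T21}(b), applied to $N_X$, the model $M$ is a proper forcing extension of $V$ without new $\o$-sequences of ordinals.
It closes $H$ by (t2) and, hence, closes $G$ by Fact \ref{T41}(a).
By Theorem \ref{T42} the sequence $x_G$ has a thread in $M$.
\hfill $\Box$

\section{Boolean completions}\label{S6}
In this section the cardinals $\l$ and $\k$ are not required to satisfy $(\ast)$.

\begin{te}\label{T61}
{\rm (PFA)} Let $\I$ and $\J$ be ideals on $X$ and $Y$, let $\k,\k'\geq 2$ and $\cf(\l),\cf(\l')\geq\o_2$.
Suppose that $\I\in\CK$, if $\cf(\l)=\o_2$, and that $\J\in\CK$, if $\cf(\l')=\o_2$.
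For the algebras
$$
\B=\ro(\Col(\l,\k)^X/\I)\quad\mbox{ and }\quad\C=\ro(\Col(\l',\k')^Y/\J)
$$
the following conditions are equivalent:

(a) $\B\cong\C$;

(b) $\B$ and $\C$ are forcing equivalent;

(c) $\cf(\l)=\cf(\l')$, $\k^{<\l}=\k'^{<\l'}$ and $\I$ and $\J$ are locally isomorphic.

\noindent
In addition, $\B$ is not forcing equivalent to a collapsing algebra.
\end{te}
\dok
By Fact \ref{T23}(a) we can assume that both pairs of cardinals satisfy $(\ast)$; then $\B$ and $\C$ are admissible.
The implication (a) $\Rightarrow$ (b) is trivial and (c) $\Rightarrow$ (a) is Proposition \ref{T31}.

Assume (b). The equalities of cardinals follow from Theorem \ref{T54}. Let $A_0\in\I^+$.
By Fact \ref{T21}(a) there is an isomorphism $\Phi:\B|b\rightarrow\C|c$, where $b\leq\la A_0,\emptyset\ra$. Let $H$ denote the filter obtained from $G$ by $\Phi$.
By Theorem \ref{T54} there are $\la A_1,t\ra\leq b$ and an injection $e:A_1\rightarrow Y$ such that
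\begin{equation}\label{EQ8}
\la A_1,t\ra\Vdash Z\in\CU_G\Leftrightarrow e[Z]\in\CU_H,\quad\mbox{for each }Z\subset A_1.
\end{equation}
In particular $\Phi(\la A_1,t\ra)\leq\la e[A_1],\emptyset\ra$, so there is $\la B,u\ra\leq\Phi(\la A_1,t\ra)$ with $B\subset e[A_1]$.
We can assume that $A_1\subset A_0$. Let $A=e^{-1}[B]$ and $Z\subset A$.
If $Z\in\I^+$, then by (\ref{EQ8}) $\la Z,t\ra$ forces $e[Z]\in\CU_H$, so $e[Z]\in\J^+$.
If $e[Z]\in\J^+$, then $\Phi^{-1}(\la e[Z],u\ra)\leq\la A_1,t\ra$ forces $Z\in\CU_G$, so $Z\in\I^+$.
Thus $A\in\I^+$ and $e$ witnesses that $\I|A\cong\J|B$. By symmetry we have (c).

Finally, suppose that $G$ is standard and that $V[G]$ is an extension by $\Col(\mu,\theta)$.
By Facts \ref{T21}(a) and \ref{T23}(a) and Proposition \ref{T52} we have $\theta^{<\mu}=\k$ and $\cf(\mu)=\l$.
So $V[G]$ is an extension by ${}^{<\l}\k$ and, by Corollary \ref{T43}, contains a thread of $x_G$. This contradicts Proposition \ref{T53}(a).
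\hfill $\Box$

\begin{cor}\label{T62}
{\rm (PFA)} Let $\k,\k'\geq 2$ and $\cf(\l),\cf(\l')\geq\o_2$.

(a) For $m,n\in\N$ we have $\ro(\rp^n(\Col(\l,\k)))\cong\ro(\rp^m(\Col(\l',\k')))$ iff $n=m$, $\cf(\l)=\cf(\l')$ and $\k^{<\l}=\k'^{<\l'}$.

(b) For non-principal ultrafilters $\CU$ and $\CW$ on $\o$, the algebras $\Col(\l,\k)^\o/\CU$ and $\Col(\l,\k)^\o/\CW$ have isomorphic completions iff $\CU$ and $\CW$ are isomorphic.
So there are $2^\fc$ such completions.

(c) If $\I,\I'\in\CK$ and $\J$ and $\J'$ are $F_\s$ ideals, then the quotients by $\I\times\J$ and by $\I'\times\J'$ are forcing equivalent iff $\I$ and $\I'$ are locally isomorphic.
They are not forcing equivalent to $P(\o)/\Fin$.
\end{cor}
\dok
We apply Theorem \ref{T61}. For (a) we use (a) and (c) of Fact \ref{T24}.
For (b) we note that a non-principal ultrafilter on $\o$ is isomorphic to its restriction to each of its elements.
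In (c), by (a) and (b) of Fact \ref{T24}, the completions are $\B_\I(\o_2,\o_2)$, $\B_{\I'}(\o_2,\o_2)$ and $\Col(\o_2,\o_2)$.
\hfill $\Box$

\begin{ex}\rm
Under PFA, by (c), the algebras $P(\o^n)/\Fin^n$, $n\in\N$, are pairwise not forcing equivalent, and the same holds for the posets of copies of the ordinals $\o^n$.
Under $\fh=\o_1$ they are all equivalent \cite{Kord}.
Further, the ultrapower $(P(\o)/\Fin)^\o/\CU$ is the clopen algebra of the fibre over $\CU$ of the natural mapping $\b(\o\times\o^*)\rightarrow\b\o$.
So, under PFA, the fibres over two points of $\o^*$ have isomorphic regular open algebras iff a permutation of $\o$ carries one point to the other.
\end{ex}

\begin{ex}\rm
Let $F_n$, $n\in\o$, be disjoint sets such that $|F_n|=(n+1)m_n$, where $m_n=1+\sum_{k<n}|F_k|$.
Let $\I$ be the $F_\s$ ideal of all sets $Z\subset\bigcup_nF_n$ satisfying $\sup_n|Z\cap F_n|/m_n<\infty$.
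For an infinite set $a\subset\o$ let $X_a=\bigcup_{n\in a}F_n$ and $\I_a=\I|X_a$.

Suppose that $a\cap b$ is finite and that $e:A\rightarrow B$ witnesses $\I|A\cong\I|B$, where $A\subset X_a$ and $B\subset X_b$ are positive.
The points of $A$ sent to an earlier block form a set meeting each $F_n$ in fewer than $m_n$ points, so this set is in $\I$.
The same argument for $e^{-1}$ shows that the set of points sent to a later block is in $\I$.
Only finitely many points remain, so $A\in\I$, a contradiction.

Taking an almost disjoint family of size $\fc$ we obtain, under PFA, continuum many Borel ideals $\I_a\times\Fin$ whose quotients are pairwise not forcing equivalent.
By (t1) these quotients add no $\o_1$-sequences of ordinals.
\end{ex}

\section{Ultrapowers in {\boldmath$L$}}\label{S7}
Let $(\ast)$ hold and let $\CU$ be a non-principal ultrafilter on a set $X\subset\o$.
The classes $[t]$ of elements of $\BT_X$ modulo $\CU$ form a tree $T_\CU$ of height $\l$, in which the predecessors of $[t]$ are the classes $[t\res\a]$, $\a<|t|$.
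By Section \ref{S3} this tree, reversed, is dense in $\Col(\l,\k)^X/\CU$.
For a limit ordinal $\d<\l$, a {\it $\d$-branch} is a chain $b$ consisting of one node from each level below $\d$.
By $E(b)$ we denote the set of nodes of level $\d$ extending $b$.

\begin{fac}\label{T71}
Each node of $T_\CU$ has $\k$ immediate successors.
For a $\d$-branch $b$ we have $|E(b)|=\k$, if $\cf(\d)=\o$, and $|E(b)|\leq 1$, otherwise.
\end{fac}
\dok
The first claim holds since $|\k^X/\CU|=\k$, and the last is proved as Fact \ref{T32}.
Let $\la\d_n:n\in\o\ra$ be increasing and cofinal in $\d$ and let $x^n$ represent the node of $b$ on level $\d_n$.
We put $z_i(\b)=x^n_i(\b)$, where $n$ is the least number such that $\b<\d_n$.
By induction $z\res\d_n=_\CU x^n$, so $[z]\in E(b)$.
For $\zeta<\k$ let us change $z_i(\d_i)$ to $\zeta$, for all $i\in X$.
Below each $\d_n$ only finitely many coordinates are affected, so we obtain $\k$ different elements of $E(b)$. Finally, $|T_\CU|=\k$.
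\kdok

So, when an isomorphism between two such trees is built level by level, the only problem is to make the sets $E(b)$ empty for the same branches of uncountable cofinality.
In $L$ we can arrange this in advance.

Let $\o$ be the disjoint union of $X$ and $Y$ and let $\CU\subset P(X)$ and $\CW\subset P(Y)$ be non-principal ultrafilters.
A {\it matrix} of length $\rho$, where $\rho\leq\o_1$ is a limit ordinal, is a function $d:[\rho]^2\rightarrow P(\o)$; its restriction to $[\xi]^2$ is denoted by $d\res\xi$.
A {\it witness} for $d$ is a sequence $w=\la Z_\xi:\xi<\rho\ra$, with all terms in $\CU$ or all terms in $\CW$, such that $Z_\xi\cap Z_\eta\subset d(\xi,\eta)$ whenever $\xi<\eta$.
Let $\core(w)$ be the set of all $i$ belonging to $Z_\xi$ for cofinally many $\xi<\rho$.
The next statement is obtained by the argument used in Jensen's proof of $\diamondsuit^+$ (see \cite{Dev}).

\begin{prop}\label{T72}
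$(V=L)$ To each matrix $d$ having a witness we can assign a witness $w_d$ and a closed subset $D_d$ of its length, so that the following holds.
If $d$ has length $\o_1$, then $D_d$ is an unbounded set of limit ordinals and for each $\xi\in D_d$
$$
w_{d\upharpoonright\xi}=w_d\res\xi,\qquad D_{d\upharpoonright\xi}=D_d\cap\xi\quad\mbox{ and }\quad\core(w_d\res\xi)=\core(w_d).
$$
\end{prop}
\dok
Let $d$ have length $\rho$, let $w_d$ be its $<_L$-least witness and let $p_d=\la d,w_d,\CU\cap L_\rho,\CW\cap L_\rho\ra$.
Let $\g_d$ be the least $\g$ such that $p_d\in L_\g\models{\rm ZF}^-$.
For $\xi<\rho$ let $H_\xi$ be the Skolem hull of $\xi\cup\{p_d\}$ in $L_{\g_d}$ and let $D_d=\{\xi<\rho:H_\xi\cap\rho=\xi\}$.
This set is closed and consists of limit ordinals.

Let $\rho=\o_1$. Then $D_d$ is unbounded. For $\xi\in D_d$ let $L_\g$ be the transitive collapse of $H_\xi$.
Since $H_\xi\cap L_{\o_1}=L_\xi$, the collapse sends $p_d$ to $\la d\res\xi,w_d\res\xi,\CU\cap L_\xi,\CW\cap L_\xi\ra$, and all subsets of $\o$ from $L_\g$ belong to $L_\xi$.
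So $L_\g$ correctly recognizes which of its elements are witnesses for $d\res\xi$.
It is an initial segment of $<_L$ and, by elementarity, $w_{d\upharpoonright\xi}=w_d\res\xi$.
Thus $p_d$ is sent to $p_{d\upharpoonright\xi}$.

By elementarity again, no level of $L$ below $\g$ is a model of ${\rm ZF}^-$ containing $p_{d\upharpoonright\xi}$; so $\g=\g_{d\upharpoonright\xi}$.
For $\eta<\xi$ the collapse maps $H_\eta$ onto the corresponding hull for $d\res\xi$, which gives $D_{d\upharpoonright\xi}=D_d\cap\xi$.
Finally, the set $\core(w_d)\subset\o$ belongs to $H_\xi$, is fixed by the collapse and is sent to $\core(w_d\res\xi)$.
\hfill $\Box$

\begin{te}\label{T73}
$(V=L)$ For each $\k\geq 2$ and all non-principal ultrafilters $\CU$ and $\CW$ on $\o$ we have
$$
\ro(\Col(\o_2,\k)^\o/\CU)\cong\ro(\Col(\o_2,\k)^\o/\CW).
$$
\end{te}
\dok
We can assume that $\k=\k^{\o_1}$ and that $\CU$ and $\CW$ live on complementary sets $X$ and $Y$, as above.
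We fix a representative for each node of $T_\CU$ and $T_\CW$.
We also fix a $\Box_{\o_1}$-sequence (see \cite{Dev}): for each limit $\d<\o_2$, $C_\d$ is closed and unbounded in $\d$, has order type $\leq\o_1$,
and $C_\a=C_\d\cap\a$ for each limit point $\a<\d$ of $C_\d$.

By recursion on levels we define an isomorphism $\Phi:T_\CU\rightarrow T_\CW$.
At successor levels we use arbitrary bijections between the sets of immediate successors.
Let $\d$ be a limit ordinal, let $\Phi$ be defined below $\d$, let $b$ be a $\d$-branch of $T_\CU$ and $b'=\Phi[b]$.
We need a bijection from $E(b)$ onto $E(b')$.

Let $\la\d_\xi:\xi<\rho\ra$ be the increasing enumeration of $C_\d$.
Let $x^\xi\in\BT_\o$ be such that $x^\xi|X$ and $x^\xi|Y$ are the representatives of the nodes of $b$ and $b'$ on level $\d_\xi$.
We define the matrix $d=d_b$ by $d(\xi,\eta)=\{i\in\o:x^\xi_i\subset x^\eta_i\}$, for $\xi<\eta$.

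Suppose that $d$ has a witness and that $D_d$ is unbounded in $\rho$, and let $w_d=\la Z_\xi:\xi<\rho\ra$.
We call that of the sets $X$ and $Y$ which contains the sets $Z_\xi$ the {\it leading side}, and define $z=z_b\in\BT_\o$, with $|z|=\d$, as follows.
\begin{itemize}
\item On the leading side, $z_i=\bigcup\{x^\xi_i:i\in Z_\xi\}$, if $i\in\core(w_d)$, and $z_i$ is the zero function otherwise.
\item On the other side, $z_i(\b)=x^\xi_i(\b)$, where $\xi$ is the least element of $D_d$ such that $\b<\d_\xi$.
\end{itemize}

{\it Case 1}: $\cf(\d)=\o$. By Fact \ref{T71} we have $|E(b)|=|E(b')|=\k$. We choose a bijection subject to one requirement:
\begin{equation}\label{EQ9}
\begin{array}{c}
\mbox{if $z_b$ is defined, $[z_b|X]\in E(b)$ and $[z_b|Y]\in E(b')$,}\\[1mm]
\mbox{then $\Phi([z_b|X])=[z_b|Y]$.}
\end{array}
\end{equation}

{\it Case 2}: $\cf(\d)=\o_1$. Then $\rho=\o_1$.
By Fact \ref{T71} it is enough to show that if one of the sets $E(b)$ and $E(b')$ is non-empty, then both are.
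If $[t]$ belongs to one of them, the sets $\{i:x^\xi_i\subset t_i\}$, $\xi<\o_1$, form a witness for $d$.
So $z=z_b$ is defined. The argument is symmetric in the two sides and we suppose that $X$ is the leading one.

The set $\core(w_d)$ contains $Z_\xi$ for all large $\xi<\o_1$, so it belongs to $\CU$.
For each $\xi<\o_1$ the sequences $z\res\d_\xi$ and $x^\xi$ coincide on $Z_\xi\cap\core(w_d)$. Hence $[z|X]\in E(b)$.
By induction on $\xi\in D_d$ we prove that
\begin{equation}\label{EQ10}
(z|Y)\res\d_\xi=_\CW x^\xi|Y,
\end{equation}
which will give $[z|Y]\in E(b')$. For $\xi=\min D_d$ the two sequences are equal.
If $\xi$ is the successor of $\eta$ in $D_d$, they are equal on the interval $[\d_\eta,\d_\xi)$, and their restrictions to $\d_\eta$ are both $\CW$-equal to $x^\eta|Y$.

Let $\xi$ be a limit point of $D_d$, let $\a=\d_\xi$ and let $c$ and $c'$ be the parts of $b$ and $b'$ below level $\a$.
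Then $\cf(\a)=\o$ and $C_\a=C_\d\cap\a$, so $d_c=d\res\xi$.
By Proposition \ref{T72} the sequence $z_c$ is defined and $z_c=z\res\a$.
Thus $[z_c|X]$ is the node of $b$ on level $\a$, and by the induction hypothesis $[z_c|Y]\in E(c')$.
By (\ref{EQ9}), $[z_c|Y]$ is the node of $b'$ on level $\a$, and this is (\ref{EQ10}).
\hfill $\Box$

\begin{ex}\rm
The trees $T_\CU$ and Fact \ref{T71} make sense for $\l=\o_1$ and $\k=\k^\o$ as well, and then Case 2 never occurs.
So, in ZFC, if $\cf(\l)=\o_1$, all non-principal ultrapowers of $\Col(\l,\k)$ over $\o$ have isomorphic completions.
Thus the bound $\cf(\l)\geq\o_2$ in Theorem \ref{T61} is the best possible.
\end{ex}

By Corollary \ref{T62}(b) and Theorem \ref{T73}, the number of completions of non-principal ultrapowers $\Col(\o_2,\k)^\o/\CU$ is $2^\fc$ under PFA and $1$ under $V=L$.
We do not know whether $V=L$ also makes the algebras $\ro(\rp^n(\Col(\o_2,\k)))$, $n\in\N$, isomorphic.

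\end{document}
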